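# Mode-locking of slow reaction fronts in an oscillating vortex chain: a sharp transition to quasiperiodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reaction fronts in a periodically driven vortex chain can lock to the drive. Locked fronts have been explained by the burning invariant manifolds of relative periodic orbits, but that explanation takes locking as given. We determine when locking occurs, in the limit where the oscillation amplitude $b$ and the burning speed $v_0$ are small and comparable. The front speed is governed by an explicit circle map, which develops a corner when $v_0$ falls below
$$v_c=b\,\omega\,(1+\omega^2/\pi^2)\,\mathrm{sech}(\omega/2).$$
In an explicit window below $v_c$, the proportion of burning speeds that are exactly locked and have a dominant hyperbolic orbit tends to one. Above $v_c$, the front speed is exactly that of an invariant torus of front elements, and a positive proportion of burning speeds is not locked. These statements are proved for the full two-dimensional sharp-front model.

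> A commuter who crosses town on a chain of buses moves at the pace of the timetable. Walking faster between stops changes nothing until it is enough to catch an earlier bus. A cyclist on the same route is only nudged by the traffic lights, and extra effort usually pays. A reaction front in a row of oscillating vortices can behave like either traveler. The oscillation periodically helps it from one vortex into the next, and a slow front must in effect choose which opening to use. We find the burning speed at which this choice first appears. It separates near-certain locking from a regime in which fronts can keep a rhythm of their own.

## I. INTRODUCTION

A thin reaction front is carried by the fluid while it burns forward at a fixed speed $v_0$. The standard test case is the oscillating vortex chain
$$\mathbf u=(\sin\pi\tilde x\cos\pi y,\ -\cos\pi\tilde x\sin\pi y),\qquad \tilde x=x+b\sin\omega t,\quad 0\le y\le1, \tag{1}$$
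with period $T=2\pi/\omega$. Cencini *et al.* [1] found numerically that the mean front speed $v_f$ sticks to values $2N/(MT)$, so that the front advances $N$ vortex pairs in $M$ periods. Paoletti and Solomon [2] observed this in experiments.

Locke, Mahoney and Mitchell [3] gave a geometric account based on burning invariant manifolds [4]. Their main proposition builds a stable locked front from the unstable manifolds of relative periodic orbits (RPOs) of stable-stable-unstable (SSU) type. It starts from a front that is already locked. It does not say which parameters produce such a front, or what replaces the RPOs when there is none.

The rigorous literature, surveyed in [5], gives the existence of the front speed [6] and its order of magnitude in steady cellular flow [7]. A finer steady expansion was obtained by matched asymptotics [8]. For the oscillating chain, the one-dimensional model of [1] is phenomenological. We know of no earlier theorem on what proportion of burning speeds lock.

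**Definition 1.** A burning speed $v_0$ is *locked* if $v_f$ is constant near $v_0$ and $v_fT$ is rational. An orbit of the front-element dynamics is *dominant* if its mean speed is $v_f$.

We answer both questions for small $b$. Just below $v_c$, locking and a dominant SSU RPO exist for all but a vanishing proportion of burning speeds. Above $v_c$, the organizing object is an invariant torus, and for a positive proportion of burning speeds no RPO is dominant.

Several tools are borrowed. Our reduction is an optimal-control relative of the separatrix map [9], and its Melnikov integral is the one known for passive transport in this flow [10]. We pass the stagnation points by Shilnikov's boundary value method [11]. Vul and Khanin [12] discovered that a corner makes a family of circle maps lock almost everywhere. Herman [13] proved the opposite behavior for smooth families.

Section II introduces front elements and the circle map. Section III shows that this map determines the front speed. Section IV derives the central result, Proposition 2. Three technical arguments are given in the appendices.

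## II. PRELIMINARIES

### A. Front-element dynamics

Initially the region $x\le0$ is burned. A point is burned at time $t$ if it is reached from that region by an *admissible* path, meaning $\dot{\mathbf r}=\mathbf u+v_0\alpha$ with $|\alpha|\le1$. The flow is symmetric under reflection in either wall. A path may therefore roam the plane and be folded back into the channel without changing $x$.

The largest displacement in $n$ periods is subadditive in $n$, so the rightmost burned point has a mean speed $v_f$. By compactness and Pontryagin's principle, that point is reached by a path with $\alpha=\mathbf p/|\mathbf p|$, where $\mathbf p\ne0$ solves $\dot{\mathbf p}=-(\nabla\mathbf u)^{\mathsf T}\mathbf p$. Such paths are the *front elements* of [3,4], with $\mathbf p$ normal to the front. An RPO is a front element that recurs after $M$ periods, shifted by $N$ vortex pairs.

Put $X=\pi\tilde x$ and $Y=\pi y$, and take $\pi t$ as the new time. Define
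$$\nu=\frac\omega\pi,\quad P=\frac{2\pi}\nu,\quad a=\cosh\frac\omega2,\quad \varepsilon=\frac{b\omega}a,\quad \lambda=\frac{v_0}\varepsilon,\quad L=\log\frac4{\pi\varepsilon}.$$
Admissible paths obey
$$\dot X=\sin X\cos Y+\varepsilon(a\cos\nu t+\lambda\alpha_1),\qquad \dot Y=-\cos X\sin Y+\varepsilon\lambda\alpha_2. \tag{2}$$
For a front element with slope $m=p_Y/p_X$, we have $\alpha=\pm(1,m)/\sqrt{1+m^2}$ with the sign of $p_X$, and
$$\dot m=(1+m^2)\psi+2m\cos X\cos Y,\qquad \psi=\sin X\sin Y. \tag{3}$$
These equations have two symmetries:

- the *glide* $(X,Y,m)\mapsto(X+\pi,\pi-Y,-m)$;
- the *reversal* $(X,Y,m,t)\mapsto(2\pi-X,\pi-Y,m,-t)$.

Let $\Sigma_k$ be the section $X=\pi/2+k\pi$. We always use the glide to identify it with $\Sigma_0$. A path on a section at time $\tau$ has *phase* $\varphi=\tau+L$. The front's mean time per vortex is $\Theta=\pi/v_f$, and $v_fT$ is rational exactly when $\Theta/P$ is.

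Throughout, $\omega$ is fixed and $\lambda$ stays in a compact subset of $(0,\infty)$. Constants $C$ do not depend on $\varepsilon$. The symbol $o(1)$ refers to $\varepsilon\to0$, uniformly in $\lambda$ and in the phase.

### B. A circle map with a corner

Let $G(t)=\lambda+\cos\nu t$, and define $f$ by
$$e^{-f(\varphi)}=\max_t\,\bigl[G(t)e^{-t}-e^{\varphi-2t}\bigr]. \tag{4}$$
Equivalently, $f(\varphi)$ is the least $\varphi'$ such that $e^{\varphi-t}+e^{t-\varphi'}\le G(t)$ for some $t$. Clearly $f(\varphi+P)=f(\varphi)+P$. Set
$$g=f+\sigma,\qquad \sigma=2L,\qquad \rho(\lambda,\sigma)=\lim_{n\to\infty} g^n(\varphi)/n,$$
$$\lambda_c=1+\nu^2,\qquad \lambda_0=\min\{\sqrt{\lambda_c},\ (e^P-1)/2\}<\lambda_c .$$

At a maximizer $t$, write $h=e^{\varphi-t}$ and $\bar h=e^{t-f(\varphi)}$. The first- and second-order conditions give
$$h+\bar h=G(t),\qquad \bar h-h=G'(t),\qquad G(t)-G''(t)=\lambda+\lambda_c\cos\nu t\ge0. \tag{5}$$
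Thus $h$ and $\bar h$ lie within $\sqrt{\lambda_c}/2$ of $\lambda/2$.

For a second bound, let $\beta=1/(1+e^P)$. Testing (4) at a point $t\in P\mathbb Z$ with $e^{\varphi-t}/(\lambda+1)\in[\beta,1-\beta]$ gives $h\bar h\ge(\lambda+1)^2\beta(1-\beta)$. Since $h+\bar h\le\lambda+1$, both numbers lie in $(\lambda+1)[\beta,1-\beta]$, an interval of length $(\lambda+1)\tanh(P/2)$.

It follows that **for $\lambda>\lambda_0$, all values of $h$ and $\bar h$ lie in the interior of a compact interval $J\subset(0,\infty)$ of length less than $\lambda$.**

Locally, $f$ is a minimum of smooth functions indexed by $t$. They have slope $h/\bar h$, $\lambda$-derivative $-1/\bar h$, and bounded second derivatives. Hence $f$ is Lipschitz, and almost everywhere
$$C^{-1}\le f'\le C,\qquad -C\le\partial_\lambda f\le-\frac1{\lambda+1},\qquad\text{with } f(\varphi)-C\varphi^2\text{ concave.} \tag{6}$$

If $\lambda>\lambda_c$, then $\varphi=t+\log[(G-G')/2]$ has positive derivative $(G-G'')/2h$. The maximizer is unique, and $f$ is an analytic diffeomorphism.

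If $\lambda<\lambda_c$, maximizers avoid the intervals where $G-G''<0$. By connectedness, some $\varphi$ has maximizers $t<\tilde t$ on opposite sides of such an interval. The slope $h/\bar h=h^2e^{f-\varphi}$ drops there by at least the factor $e^{2(\tilde t-t)}$. So $f$ has a corner, of size bounded below on compact subsets of $(0,\lambda_c)$. Every maximizer still has $G-G''>0$, because a simple zero of $G-G''$ gives an inflection point in (4).

## III. MODE-LOCKING

### A. No path outruns the circle map

Consider an admissible path in the channel that leaves $\Sigma_0$ at time $\tau$ and reaches $\Sigma_1$ at time $\tau'$, staying between them. We show that its phases satisfy
$$\varphi'\ge g(\varphi)-o(1). \tag{7}$$
We may assume $\tau'-\tau\le2L+C$, since otherwise there is nothing to prove.

The variable $z=-\cot(X/2)$ runs from $-1$ to $1$, and
$$\dot z=-z\cos Y+\tfrac\varepsilon2(1+z^2)(a\cos\nu t+\lambda\alpha_1).$$
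Let $E=\exp\int\cos Y\,dt$, normalized so that its maximum on $[\tau,\tau']$ is $E(t_*)=1$. Then
$$(zE)^{\boldsymbol\cdot}=\tfrac\varepsilon2(1+z^2)E\,(a\cos\nu t+\lambda\alpha_1). \tag{8}$$
Integration shows that $E(\tau)$, $E(\tau')$ and $z(t_*)$ are all $O(\varepsilon L)$. Since $|\dot E|\le E$, both $t_*-\tau$ and $\tau'-t_*$ tend to infinity. Thus $t_*$ is an interior maximum and $Y(t_*)=\pi/2$.

For bounded $s=t-t_*$, the path therefore converges to the vertical separatrix:
$$z\to0,\qquad \cos Y\to-\tanh s,\qquad E\to\mathrm{sech}\,s.$$
Between the sections $\dot Y\ge-\varepsilon\lambda$. Hence $\cos Y\ge\frac12$ for $s\le-1$ and $\cos Y\le-\frac12$ for $s\ge1$, which gives $E\le Ce^{-|s|/2}$.

Write $\Gamma(t)=\lambda+a\cos\nu t$. The Melnikov integral is
$$\int_{-\infty}^\infty\mathrm{sech}\,s\ \Gamma(t+s)\,ds=\pi G(t). \tag{9}$$
Integrating (8) and using dominated convergence,
$$\frac{E(\tau)+E(\tau')}{\pi\varepsilon/2}=G(t_*)-\frac\lambda\pi\int_\tau^{\tau'}(1+z^2)E\,(1-\alpha_1)\,dt+o(1). \tag{10}$$

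For fixed $R$ we have $E(\tau)\ge E(t_*-R)e^{\tau-t_*+R}$, and $e^R\,\mathrm{sech}\,R\to2$ as $R\to\infty$. The same holds at $\tau'$. With $h=e^{\varphi-t_*}$ and $\bar h=e^{t_*+\sigma-\varphi'}$, this gives
$$E(\tau)\ge(1-o(1))\tfrac{\pi\varepsilon}2h,\qquad E(\tau')\ge(1-o(1))\tfrac{\pi\varepsilon}2\bar h. \tag{11}$$
Thus $h+\bar h\le G(t_*)+o(1)$. By (4) and (6), this proves (7).

For an arbitrary path, let $\varphi_k$ be the phase of its first visit to $\Sigma_k$. Apply (7) from its last visit to $\Sigma_k$ before it reaches $\Sigma_{k+1}$. Since $g$ is increasing, $\varphi_{k+1}\ge g(\varphi_k)-o(1)$.

### B. The circle map can be attained

On a section, measure height by $\eta=Y/(\pi\varepsilon)$. Define
$$\Delta(m)=\frac1\pi\int_0^\infty\frac{m\,\mathrm{sech}^3r}{\sqrt{1+m^2\mathrm{sech}^4r}}\,dr,$$
an odd increasing diffeomorphism from $\mathbb R$ onto $(-\frac12,\frac12)$.

Appendix A constructs *half passages*. For $(h,t,m_0)$ in a compact set with $h>0$, a half passage is a front element with $p_X>0$. It leaves $\Sigma_0$ at phase $t+\log h$ with slope $m_0$ and reaches $Y=\pi/2$ at time $t$. Its initial height and final values satisfy
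$$\begin{aligned}
\eta&=h-\lambda\Delta(m_0)+o(1),\\
z(t)/\varepsilon&=-\tfrac\pi2h+\tfrac12\int_{-\infty}^0\mathrm{sech}\,s\ \Gamma(t+s)\,ds+o(1),\\
m(t)/\varepsilon&=\pi h+\int_{-\infty}^0\mathrm{sech}\,s\,\tanh s\ \Gamma(t+s)\,ds+o(1).
\end{aligned}\tag{12}$$
The errors are $P$-periodic in $t$ and tend to zero with all their derivatives in $(h,t,m_0,\lambda)$.

Join this half passage to the reversal of one with parameters $(\bar h,-t,\bar m)$. The joined path reaches $\Sigma_1$ at phase $t-\log\bar h+\sigma$, with height $\bar h-\lambda\Delta(\bar m)+o(1)$ and slope $-\bar m$. By (9) and an integration by parts, continuity of $z$ and of $m$ at the joint read, respectively,
$$h+\bar h=G(t)+o(1),\qquad \bar h-h=G'(t)+o(1). \tag{13}$$
These are the equations in (5). For the path to be admissible, only the first is needed.

Now let $\lambda>\lambda_0$, and let $\eta_*$ be the midpoint of $J$. Given $\varphi$, take a maximizer $t$ in (4) and put $h=e^{\varphi-t}$. All points of $J$ are closer than $\lambda/2$ to $\eta_*$. The implicit function theorem therefore lets us choose $m_0,\bar h,\bar m$ so that $z$ is continuous and both end heights equal $\eta_*$. This path arrives at phase $g(\varphi)+o(1)$, and such paths can be concatenated indefinitely. Together with Sec. III A, this proves our first result.

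**Proposition 1.** *There is $\delta(\varepsilon)\to0$ such that, uniformly for $\lambda$ in a compact subset of $(\lambda_0,\infty)$,*
$$\rho(\lambda,\sigma-\delta)\le\pi/v_f\le\rho(\lambda,\sigma+\delta).$$

The error is in the argument of $\rho$, so it disappears inside a plateau. This is what will give exact locking.

### C. A separatrix map for front elements

On $\Sigma_k$, use the coordinates
$$A_k=\eta_k+\lambda\Delta(m_k),\qquad B_k=\eta_k-\lambda\Delta(m_k).$$
For the joined path above, $A_k=h+o(1)$ and $B_{k+1}=\bar h+o(1)$. It is a front element when both equations in (13) hold.

Near a maximizer with $G-G''>0$, these equations and $\varphi_k=t+\log h$ determine $(t,h,\bar h)$ in terms of $(\varphi_k,m_k,m_{k+1})$. Let $H(\varphi)$ and $\bar H(\varphi)$ be the limiting values of $h$ and $\bar h$. Then
$$B_k=H(\varphi_k)-2\lambda\Delta(m_k)+o(1),\qquad A_{k+1}=\bar H(\varphi_k)+2\lambda\Delta(m_{k+1})+o(1).$$
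Since $|J|<\lambda$, we may replace the two slopes by $B_k,A_{k+1}\in J$ as independent variables. The passage from one section to the next becomes
$$\varphi_{k+1}=g(\varphi_k)+e_1,\qquad A_k=H(\varphi_k)+e_2,\qquad B_{k+1}=\bar H(\varphi_k)+e_3. \tag{14}$$
The $e_i$ are functions of $(\varphi_k,B_k,A_{k+1},\lambda)$ that tend to zero with all derivatives. For $\lambda<\lambda_c$, the functions $g,H,\bar H$ in (14) mean the analytic branch of the chosen maximizer.

## IV. CHANGES IN MODE-LOCKING AS $v_0$ IS INCREASED

Fix a compact interval $I=[\lambda_1,\lambda_2]$ with $\lambda_1<\lambda_2$. Every sequence $\varepsilon\to0$ has a subsequence along which $\sigma$ converges modulo $P$ to some $\sigma_*$. We work along such a subsequence and suppress the integer multiple of $P$, which shifts $\Theta$ and $\rho$ equally.

### A. Below the threshold: relative periodic orbits

Let $I\subset(\lambda_0,\lambda_c)$. Appendix C applies by (6) and the presence of the corner. It shows that almost every $\lambda\in I$ is interior to a plateau on which $\rho(\cdot,\sigma_*)=pP/q$, with $p/q$ rational.

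By (6), a change of $o(1)$ in $\sigma$ is outweighed by a change of $o(1)$ in $\lambda$. Proposition 1 therefore gives $\Theta=pP/q$ on a fixed neighborhood of $\lambda$, for all small $\varepsilon$ in the subsequence. So $v_0$ is locked.

We next find the RPO. For the limiting map $g=f+\sigma_*$, the function $g^q-\mathrm{id}-pP$ takes both signs inside the plateau, because it is strictly monotone in $\lambda$. The left endpoint of an interval where it is negative is periodic, with right multiplier $\mu\le1$. This multiplier belongs to a composition of analytic branches.

The periodic points of such a composition form smooth curves in the $(\varphi,\lambda)$ plane, since its $\lambda$-derivative is nonzero. Points with $\mu=1$ are critical points of the projection to $\lambda$. By Sard's theorem, $0<\mu<1$ for almost every $\lambda$.

The implicit function theorem continues this orbit to a periodic solution of (14). That is an RPO with mean time $pP/q=\Theta$ per vortex, so it is dominant. Its linearization over $q$ steps again has the form (14), with the coefficients of $B_0$ and $A_q$ tending to zero. The characteristic determinant is a cubic in the multiplier $\Lambda$ that converges to $\pm\Lambda(\Lambda-\mu)$. The three multipliers therefore tend to $0$, $\mu$ and $\infty$, and the RPO is hyperbolic of type SSU.

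By Fatou's lemma, the set of $\lambda\in I$ with these properties has measure tending to $|I|$.

### B. Above the threshold: an invariant torus

Let $I\subset(\lambda_c,\infty)$. Now (14) holds on the whole circle.

*Constructing the torus.* We seek an invariant curve $A=\mathcal A(\varphi)$, $B=\mathcal B(\varphi)$, treating $\lambda$ as an extra variable. Fix $r\ge3$ and take $(\mathcal A,\mathcal B)$ in a small $C^r$ ball about $(H,\bar H\circ g^{-1})$. Solve
$$\hat g=g+e_1(\,\cdot\,,\mathcal B,\mathcal A\circ\hat g)$$
for $\hat g$, which is $o(1)$-close to $g$ in $C^r$. Then replace $\mathcal A$ by $H+e_2$ and $\mathcal B$ by $(\bar H+e_3)\circ\hat g^{-1}$, with the same arguments in the $e_i$.

This operation maps the ball into one of radius $o(1)$ and contracts $C^0$ distances. It has a fixed point in the $C^0$ closure of the ball. The return map $g_\varepsilon$ on the resulting curve satisfies $g_\varepsilon-g\to0$ in $C^{r-1}$.

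Modulo the period and the glide, the orbits through this curve form an invariant two-torus. They are admissible paths, so $\Theta\le\rho_\varepsilon$, where $\rho_\varepsilon$ is the translation number of $g_\varepsilon$.

*No path is faster.* Take a front element in the channel that reaches the rightmost burned point at a large time. Let it cross $\Sigma_0,\dots,\Sigma_n$, and put $\zeta_k=\varphi_{k+1}-g_\varepsilon(\varphi_k)$.

Call step $k$ *good* if $\varphi_{k+1}\le g(\varphi_k)+\delta$, and *bad* otherwise. Appendix B provides a fixed $\delta>0$ such that a good step between two good steps obeys (14). Count $-1$ and $n$ as bad, and let $d_k$ be the distance from $k$ to the nearest bad index. Every bad step with $0\le k<n$ has $\zeta_k\ge\delta/2$. Every step has $\zeta_k\ge-o(1)$, by (7).

For $d_k\ge2$, define
$$W_k=|B_k-\mathcal B(\varphi_k)|+|A_{k+1}-\mathcal A(\varphi_{k+1})|.$$
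Subtract the equations of the invariant curve from (14). This bounds each of $|\zeta_k|$, $|A_k-\mathcal A(\varphi_k)|$ and $|B_{k+1}-\mathcal B(\varphi_{k+1})|$ by $\kappa W_k$, with $\kappa=o(1)$. Hence $W_k\le\kappa(W_{k-1}+W_{k+1})$ when $d_k\ge3$. Since $W$ is bounded, induction gives $|\zeta_k|\le C(2\kappa)^{d_k-1}$ for $d_k\ge2$.

Let the slopes of $g_\varepsilon$ lie in $[1/K,K]$, and put $\theta=1/(2K)$. We have shown that
$$\zeta_k\ge-o(1)\,\theta^{d_k}\quad\text{at every good step.} \tag{15}$$

We now use the time lost at bad steps to cancel these small gains. For each bad index $j$, set
$$c^j_k=\theta^{j-k}\ \ (k\le j),\qquad c^j_k=-\theta^{k-j-1}\ \ (k>j).$$
For any $\ell\in[1/K,K]$, the quantity $c^j_{k+1}-\ell c^j_k$ is at least $\theta^{|k-j|}$ if $k\ne j$, and at least $-(1+K)$ if $k=j$. Put
$$c_k=\frac{\delta}{2(1+K)}\sum_jc^j_k .$$
This sequence is bounded independently of $n$. By (15) and the mean value theorem,
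$$\varphi_{k+1}+c_{k+1}\ge g_\varepsilon(\varphi_k+c_k)\qquad(0\le k<n).$$
Iteration gives $\varphi_n\ge n\rho_\varepsilon-C$. Therefore $\Theta=\rho_\varepsilon$ **exactly**, for every $\lambda\in I$.

*Counting irrational speeds.* Rescale the circle to length one. Let $\mathcal D_\gamma$ be the set of $\xi$ with $|\xi-p/q|\ge\gamma q^{-3}$ for all $p/q$. We use two classical theorems.

- A $C^\infty$ circle diffeomorphism with rotation number in $\mathcal D_\gamma$ is $C^\infty$-conjugate to a rotation [13,14].
- There are $r'$ and $\delta'>0$, depending only on $\gamma$, with the following property. A diffeomorphism within $\delta'$ of a rotation in $C^{r'}$, with rotation number in $\mathcal D_\gamma$, is conjugate to a rotation by a map within $\frac12$ of the identity in $C^1$ [15].

Suppose $\rho(\cdot,\sigma_*)$ is not constant on $I$. Choose $\gamma$ and an interior point $\lambda_*$ at which its value is a density point of $\mathcal D_\gamma$. Use the first theorem to conjugate the limiting map at $\lambda_*$ to a rotation. With $r>r'$, the second theorem then applies to $g_\varepsilon$, for small $\varepsilon$ and all $\lambda$ in a fixed neighborhood $I'$ of $\lambda_*$.

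Let $Q_\varepsilon=\{\lambda\in I':\rho_\varepsilon(\lambda)\in\mathcal D_\gamma\}$. The conjugacies at points of $Q_\varepsilon$ are uniformly bi-Lipschitz. Hence $|\rho_\varepsilon(\lambda')-\rho_\varepsilon(\lambda)|\le C|\lambda'-\lambda|$ for $\lambda\in Q_\varepsilon$.

The limit $\rho(\cdot,\sigma_*)$ is strictly monotone at $\lambda_*$. So $\rho_\varepsilon(I')$ contains a fixed neighborhood $U$ of its value there. Consequently
$$|Q_\varepsilon|\ge|\mathcal D_\gamma\cap U|/C>0.$$

For any $I$, some $\sigma_*$ makes the rotation number irrational at the midpoint, and hence nonconstant on $I$. Every $\sigma_*$ occurs along some sequence $b\to0$. If $\lambda_2+1\ge e^P(\lambda_1+1)$, then (6) shows that $f$ drops by at least $P$ across $I$, so every $\sigma_*$ works.

We collect these conclusions in our main result.

**Proposition 2.** *Fix $\omega>0$, and let $v_0=\lambda\,b\omega\,\mathrm{sech}(\omega/2)$ with $\lambda\in I=[\lambda_1,\lambda_2]$.*

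*(i) Suppose $\lambda_0<\lambda_1<\lambda_2<1+\omega^2/\pi^2$. As $b\to0$, the proportion of $\lambda\in I$ for which $v_0$ is locked and there is a dominant hyperbolic SSU RPO tends to one.*

*(ii) Suppose $1+\omega^2/\pi^2<\lambda_1<\lambda_2$. For small $b$ and every $\lambda\in I$, the front elements have an invariant two-torus, all of whose orbits are dominant. The proportion of $\lambda\in I$ for which $v_fT$ is irrational and the torus is quasiperiodic has a positive upper limit as $b\to0$. It has a positive lower limit if $\lambda_2+1\ge e^P(\lambda_1+1)$.*

Thus $v_c$ is sharp. The locked proportion tends to one on every compact interval of $\lambda$ just below the threshold, and on no interval above it.

### C. Bifurcations and limitations

The limiting map also accounts for an asymmetry reported in [3]. At the low-$v_0$ end of a plateau, $g^q-\mathrm{id}-pP$ has minimum zero. A semiconcave function is differentiable at a minimum, so the multiplier there is one, as at a saddle-node. At the other end the zero is a maximum. It can sit at the corner, where two distinct routes tie, and locking then ends without any local loss of stability.

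Three limitations should be stated.

- Part (i) is asymptotic. We do not prove that the locked set has full measure at a fixed $b>0$.
- For $\lambda\le\lambda_0$ we prove only the lower bound in Proposition 1, since the front may be unable to steer from $\bar h$ to the next $h$. The simulations of [3] lie in this range, with $\lambda<0.6$ and $\lambda_0\approx1.64$. For large $\omega$ the window in (i) is wide, since $\lambda_0\sim\pi^2/\omega$ while $\lambda_c\sim\omega^2/\pi^2$.
- Our results concern the speed and the dominant orbits. They do not describe the trailing part of the front profile.

## APPENDIX A: CONSTRUCTION OF HALF PASSAGES

Put $w=\tan(Y/2)$ and $c(m)=(1+m^2)^{-1/2}$. A front element with $p_X>0$ obeys (3) and
$$\dot z=-z\cos Y+\tfrac\varepsilon2(1+z^2)\bigl(a\cos\nu t+\lambda c(m)\bigr),\qquad \dot w=-w\cos X+\tfrac\varepsilon2(1+w^2)\lambda m\,c(m),$$
where
$$\cos X=-\frac{1-z^2}{1+z^2},\qquad \cos Y=\frac{1-w^2}{1+w^2},\qquad \psi=\frac{-4zw}{(1+z^2)(1+w^2)}.$$

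Let $\ell=L-\log h$. Write the running time as $t+s$ with $s\in[-\ell,0]$, and put $r=s+\ell$ and $m^\circ=m_0\,\mathrm{sech}^2r$. Substitute
$$z=-e^{-r}+\varepsilon\tilde z,\qquad w=e^s+\varepsilon\tilde w,\qquad m=m^\circ+\varepsilon\tilde m,$$
with boundary conditions $\tilde z(-\ell)=\tilde m(-\ell)=\tilde w(0)=0$. Using $e^{s-r}=\pi\varepsilon h/4$, we obtain
$$\begin{aligned}
\tilde z'&=\tilde z\tanh s-\tfrac{\pi h}4\,\mathrm{sech}\,s+\tfrac12(1+e^{-2r})\bigl[a\cos\nu(t+s)+\lambda c(m^\circ)\bigr]+O(\varepsilon),\\
\tilde w'&=\tilde w\tanh r-\tfrac{\pi h}4\,\mathrm{sech}\,r+\tfrac\lambda2m^\circ c(m^\circ)+O(\varepsilon),\\
\tilde m'&=2\tilde m\tanh r\tanh s+\frac{\pi h-4e^s\tilde z}{1+e^{2s}}+F+O(\varepsilon).
\end{aligned}$$
Here $F$ is affine in $(\tilde z,\tilde w)$ with coefficients $O(e^{-r})$. The remainders are analytic in $(\tilde z,\tilde w,\tilde m)$. They and their first derivatives are $O(\varepsilon)$ on bounded sets.

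The linear part is triangular. Integrated from its prescribed end, each equation has an exponentially decaying kernel, uniformly in $\ell$. The contraction principle thus gives a bounded solution within $O(\varepsilon)$ of the linear one.

Multiply the first equation by $\mathrm{sech}\,s$ and integrate. For bounded $s$, this gives $z/\varepsilon=Z(s)\cosh s+o(1)$, where
$$Z(s)=-\tfrac\pi2h+\tfrac12\int_{-\infty}^s\mathrm{sech}\,s'\ \Gamma(t+s')\,ds'.$$
Multiplying the second by $\mathrm{sech}\,r$ gives
$$w(-\ell)/\varepsilon=\tfrac\pi2\bigl[h-\lambda\Delta(m_0)\bigr]+o(1).$$
For bounded $s$, the third becomes $(\tilde m\,\mathrm{sech}^2s)'=-2Z\,\mathrm{sech}^2s+o(1)$. Since $\tilde m$ is bounded,
$$\tilde m(0)=-2\int_{-\infty}^0Z\,\mathrm{sech}^2s\,ds+o(1).$$
An integration by parts now yields (12).

All these estimates persist for $(h,t,m_0,\lambda)$ in a fixed small complex neighborhood of the real parameter set. One integrates along the segment from $-\ell$ to $0$, on which $\mathrm{Im}\,s$ and $\mathrm{Im}\,r$ stay small. The fixed point is analytic in the parameters, so Cauchy's estimates give convergence of all derivatives.

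## APPENDIX B: GOOD STEPS FOLLOW THE SEPARATRIX MAP

Let $\lambda>\lambda_c$. It suffices to consider sequences of front elements with three consecutive good steps, along which both $\varepsilon$ and $\delta$ tend to zero. We show that the middle step eventually obeys (14), passing to subsequences as needed.

*One good step.* By (7), the first and last visits to its entry section differ in time by $o(1)$. Let $\tau$ be the last visit, and use the notation of Sec. III A.

In the limit, $t_*$ is a maximizer in (4), so equality holds in $h+\bar h\le G(t_*)$. Equations (10) and (11) then force
$$E(\tau)=\tfrac{\pi\varepsilon}2(h+o(1)),\qquad \int E\,(1-\alpha_1)\,dt\to0. \tag{B1}$$

On $[\tau,t_*-1]$ we have $\cos Y\ge\frac12$, so $|z|\le e^{-(t-\tau)/2}+C\varepsilon$. Hence $\dot Y\ge Y/4-\varepsilon\lambda$ on $[\tau+2,t_*]$. It follows that $Y\le C(e^{-(t_*-t)/4}+\varepsilon)$ on $[\tau,t_*]$.

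Now
$$\dot\psi=\varepsilon\cos X\sin Y\,(a\cos\nu t+\lambda\alpha_1)+\varepsilon\lambda\alpha_2\sin X\cos Y. \tag{B2}$$
So $\psi$ changes by $O(\varepsilon e^{-R/4}+\varepsilon^2L)$ on $[\tau+R,t_*-R]$. At $t_*-R$, Eq. (8) gives $zE=-E(\tau)+O(\varepsilon e^{-R/2})$, while $\sin Y/E\to1$ and $z\to0$. Therefore
$$\psi(\tau+R)/(\pi\varepsilon)=h+O(e^{-R/4})+o(1), \tag{B3}$$
and $\psi=O(\varepsilon)$ throughout $[\tau,t_*]$.

In particular $Y(\tau)=O(\varepsilon)$. Thus $\dot X\to1$ near $\tau$, and the first and last visits coincide. By reversal, the analog of (B3) holds at the exit with $\bar h$ in place of $h$.

*A section between two good steps.* Near $\Sigma_k$, the path converges to the wall orbit $\sin X=\mathrm{sech}\,r$, $Y=0$, where $r=t-\tau$. After normalization, $\mathbf p\to(p_1\cosh r,\ p_2\,\mathrm{sech}\,r)$ with $(p_1,p_2)\ne0$. Equations (B2) and (B3) give, in the limit,
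$$h_k-\eta_k=\eta_k-\bar h_{k-1}=\frac\lambda\pi\int_0^\infty\alpha_2\,\mathrm{sech}\,r\,dr .$$
If $p_1=0$, then $\alpha_2=\pm1$ and $|h_k-\bar h_{k-1}|=\lambda$. This contradicts $|J|<\lambda$. So the slope $m_k$ is bounded.

On $[\tau,t_*]$ we have $\psi=O(\varepsilon)$ and $\cos X\cos Y\le C\varepsilon L$. By (3), $m$ stays bounded there, so $p_X$ keeps its sign. That sign is positive by (B1). The last integral is therefore $\pi\Delta(m_k)$, and
$$A_k-h_k\to0,\qquad B_k-\bar h_{k-1}\to0.$$

*The middle step.* By (12), the map $(h,t,m_0)\mapsto(\varphi,\eta,m_0)$ is $C^1$-close to a diffeomorphism. The entry data of the step are therefore those of a half passage. By uniqueness for ODEs, the step begins with that half passage. In the same way, it ends with a reversed one.

Both halves reach $Y=\pi/2$ within $o(1)$ of $t_*$, where $\dot Y\to1$. They therefore meet at the same time, and (13) holds near the limiting maximizer. Also $B_k,A_{k+1}\in J$. Local uniqueness in the implicit function theorem gives (14).

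## APPENDIX C: CIRCLE MAPS WITH A CORNER

The result of Vul and Khanin [12] concerns translates of a fixed map. Our maps change shape with the parameter, so we prove the version we need.

Let $g_s$ be lifts of circle homeomorphisms of period one. Assume, with constants independent of $s$, that:

- the slopes lie in $[1/C,C]$, and $g_s(x)-Cx^2$ is concave;
- $(s'-s)/C\le g_{s'}-g_s\le C(s'-s)$ for $s<s'$;
- each $g_s$ has a point where the left slope is at least $e^\kappa$ times the right slope, with $\kappa>0$.

We show that almost every $s$ is interior to a plateau of rational rotation number. In Sec. IV A, $s=-\lambda$. A family on a compact interval can be extended to all $s\in\mathbb R$ by translations.

The function $\log g_s'$ increases at rate at most $2C^2$ and is periodic. Its total variation is therefore at most $V=4C^2$.

Fix $p/q$ in lowest terms. Let $s_1$ be the least parameter with this rotation number, and put $g=g_{s_1}$. Then $\Phi=g^q-\mathrm{id}-p$ is nonpositive and vanishes on a periodic orbit, whose lifted points we order as $z_i$. Put
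$$J_i=[z_{i-1},z_i],\qquad S=\sum_{i=1}^q|J_i|^{-1}\ge q^2 .$$

Measure lengths inside $J_i$ relative to $|J_i|$. One application of $g$ changes relative lengths by a factor between $e^{-V_i}$ and $e^{V_i}$, where $\sum_{i=1}^qV_i\le V$. Suppose that orbits of $g$ and $g_s$ start together and visit the same intervals. Summing the perturbations over the steps shows that their relative separation is

- at most $Ce^VS|s-s_1|$ during the first $q$ steps;
- at least $C^{-1}e^{-V}S|s-s_1|$ after $q$ steps.

*The staircase falls to the left of $s_1$.* Take $s=s_1-2Ce^V/S$. By the lower bound, the $g_s$-orbit of each $z_i$ falls a full interval behind its $g$-orbit within $q$ steps. Thus $g_s^q(z_i)\le z_{i-1}+p$ for all $i$, and the rotation number at $s$ is at most $p/q-q^{-2}$.

*The plateau extends to the right of $s_1$.* For $x<y$ in one interval $J_i$, bounded distortion gives
$$\log(g^q)'(y)-\log(g^q)'(x)\le2C^2\sum_{j<q}(g^jy-g^jx)\le C_1\frac{y-x}{|J_i|}.$$
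All corners are concave, so they cannot cancel. At the corner $\xi$ of $g$, either $(g^q)'_+\le e^{-\kappa/2}$ or $(g^q)'_-\ge e^{\kappa/2}$.

In the first case, take $J_i$ with $\xi\in[z_{i-1},z_i)$. The slope of $g^q$ stays below $e^{-\kappa/4}$ for a relative distance $\kappa/(4C_1)$ to the right of $\xi$. This stretch cannot reach $z_i$, because $\Phi(\xi)\le0=\Phi(z_i)$. So $\Phi(x)\le-c|J_i|$ at some $x\in J_i$, with $c>0$ independent of $q$. In the second case, the same argument applies to the left of $\xi$.

Since $(g^q)'\le e^V$ and $\Phi(z_i)=0$, the first $q$ images of $x$ stay at relative distance at least $ce^{-2V}$ from the right ends of their intervals. By the upper bound on separation, $g_s^q(x)\le x+p$ whenever $0\le s-s_1\le ce^{-3V}/(2CS)$. The plateau therefore has length at least $c'/S$, with $c'>0$ independent of $q$.

*Conclusion.* Suppose the rotation number at $s_0$ is irrational. Infinitely many convergents $p/q$ exceed it by less than $q^{-2}$. For each of them, the first estimate gives $0<s_1-s_0\le2Ce^V/S$. The second places a plateau of length $c'/S$ at $s_1$.

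Since $1/S\le q^{-2}\to0$, the point $s_0$ is not a density point of the irrational parameters. These parameters therefore have measure zero. Endpoints of plateaus are countable, which completes the proof.
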